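\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Rigidity of hexagonal Delaunay triangulations\\ on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a locally Delaunay map from the hexagonal triangulation to the Riemann sphere, PL conformal to a lattice, is a M\"obius image of a lattice or of an exponential spiral. No completeness, injectivity or Euclidean structure is assumed. We also prove a local version with the optimal rate $1/R$ and show that, unlike in the Euclidean case, the Delaunay condition cannot be dropped. This classifies the corresponding spherical metrics and locally convex ideal polyhedral surfaces.
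\end{abstract}

\section{Introduction}
Fix a triangulation $T=(V,E,F)$ of a surface without boundary. An assignment $l$ of positive lengths to the edges is a \emph{PL metric} if it satisfies the strict triangle inequalities on every face, and a \emph{generalized PL metric} if it satisfies the weak ones. It is \emph{flat} if the angles at every vertex add up to $2\pi$. It is \emph{Delaunay} if, for every edge $e$, the sum $\alpha(e)$ of the two angles opposite $e$ is at most $\pi$.

\begin{definition}[\cite{Luo}]
Two length assignments $l,\tilde l$ are \emph{PL conformal} if there is $u:V\to\R$ with $\tilde l(vw)=e^{u(v)+u(w)}l(vw)$ on all edges. We write $\tilde l=u*l$.
\end{definition}

Luo asked to what extent a PL metric is determined in its conformal class by its curvature. On compact surfaces, uniqueness is due to Bobenko, Pinkall and Springborn \cite{BPS}. Existence, with changes of triangulation, is due to Gu, Luo, Sun and Wu \cite{GLSW}.

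The basic non-compact example is the hexagonal triangulation, which $T$ denotes from now on. Put $\omega=e^{\ii\pi/3}$, $V=\mathbb Z+\mathbb Z\omega$ and $(e_1,e_2,e_3)=(1,\omega^2,\omega^4)$. An edge $[v,v+e_k]$ has \emph{type} $k$. For $a\in\R^3_{>0}$, let $l_a$ give length $a_k$ to the edges of type $k$. Wu, Gu and Sun \cite{WGS} proved rigidity of $l_{(1,1,1)}$ among uniformly acute metrics. Dai, Ge and Ma strengthened this as follows; see also Luo, Sun and Wu \cite{LSW}.

\begin{theorem}[{\cite[Theorem 1.4]{DGM}}]\label{DGM}
If the generalized PL metric $u*l_{(1,1,1)}$ is flat, complete and Delaunay, then $u$ is constant.
\end{theorem}

This has since been extended in two ways. Rigidity of general Delaunay triangulations of the plane was proved by Dai and Wu \cite{DW} under uniformity assumptions, and by Luo, Luo and Rao \cite{LLR} without them. For the hexagonal triangulation, Hua and Zhou \cite{HZ} settled a conjecture of \cite{WGS}: if $l_a$ is a PL metric and $u*l_a$ is flat, then $u$ is affine, with neither completeness nor the Delaunay condition assumed. They also bound the second differences of $u$ by $C(\log R)^{-1/2}$ at the center of a flat patch of radius $R$.

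PL conformality and the Delaunay condition are M\"obius invariant notions. A flat metric carries more: its developing map comes with a point $\infty$ that lies in no circumdisk, and the angles and scale factors used in \cite{WGS,DGM,HZ} depend on that point. Our aim is to prove rigidity without it.

\begin{definition}\label{def}
Let $z:V\to\hat\C$ take three distinct values on every face. For an edge $vw$, let $w^-$ and $w^+$ be the neighbors of $v$ just before and just after $w$ in counterclockwise order, and put
\[
X(vw)=\frac{(z_{w^+}-z_v)(z_{w^-}-z_w)}{(z_w-z_{w^+})(z_{w^-}-z_v)},\qquad \ph(vw)=\arg X(vw)\in(-\pi,\pi].
\]
These are symmetric in $v,w$ and M\"obius invariant. We say that $z$ is
\begin{itemize}
\item \emph{conformal to $l_a$} if $|X(vw)|=\dfrac{l_a(vw^+)\,l_a(ww^-)}{l_a(ww^+)\,l_a(vw^-)}$ on every edge;
\item \emph{Delaunay} if $\ph\ge0$ on every edge and $\sum_{e\ni v}\ph(e)=2\pi$ at every vertex;
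\item a \emph{spiral} if $z=M\circ\ell$ or $z=M\circ e^{\ell}$, where $M$ is a M\"obius map and $\ell:V\to\C$ is additive.
\end{itemize}
\end{definition}

The developing map of a flat Delaunay metric $u*l_a$ is Delaunay and conformal to $l_a$, with $\ph=\pi-\alpha$. In general the conditions are purely local, and a priori the circumdisks may cover the whole sphere. Let
\[
P=\{c\in\R^3:\ c_1,c_2,c_3\ge0,\ c_1+c_2+c_3=\pi\}.
\]

\begin{theorem}\label{main}
Let $a\in\R^3_{>0}$. Every Delaunay map $z:V\to\hat\C$ conformal to $l_a$ is a spiral, and $\ph$ is constant on the edges of each type. The three values of $\ph$ give a bijection from the set of such maps, modulo M\"obius transformations, onto $P$.
\end{theorem}

Theorem \ref{main} contains Theorem \ref{DGM} (see Section \ref{euc}). B\"ucking \cite[Corollary 3.9]{Bu} showed that spirals are the only entire immersions for which opposite edges at each vertex have equal cross-ratios. We assume no such symmetry.

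Theorem \ref{main} also applies to curved metrics. A \emph{spherical metric} $l$ makes each face a nondegenerate spherical triangle in an open hemisphere. It is conformal to $l_a$ if $\sin(l/2)=u*l_a$ for some $u$. It is Delaunay if, in the two faces at any edge, the two angles opposite the edge have sum at most that of the other four.

\begin{corollary}\label{sph}
If a Delaunay spherical metric on $T$ is conformal to $l_a$ and has angle sum $2\pi$ at every vertex, then its developing map is a spiral.
\end{corollary}

This is a discrete counterpart of the theorem of Eremenko, Gui, Li and Xu \cite{EGLX} on solutions of $-\Delta u=e^{2u}$ that are bounded above. Our second result is a sharp local form of Theorem \ref{main}. Here $B(x,r)$ is the open Euclidean disk in the plane containing $V$.

\begin{theorem}\label{local}
Let $R\ge4$. Let $z$ be defined on the stars of the vertices in $B(0,R)$, and be Delaunay and conformal to $l_a$ at these vertices and their incident edges. Then
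\[
|\ph(e+t)-\ph(e)|\le C/R\qquad\text{for all edges }e\subset B(0,R/2)\text{ and }t\in\{\pm e_1,\pm e_2,\pm e_3\},
\]
where $C$ depends only on $a$. For every $a$ and $R$, there is such a map for which the left side attains the value $\sqrt3/(4R)$.
\end{theorem}

The constant remains uniform as the triangles collapse. In view of \cite{HZ}, one may hope to remove the Delaunay condition from these results. This is impossible.

\begin{theorem}\label{sharp}
\textup{(1)} For every $\ep>0$ there is a map conformal to $l_{(1,1,1)}$, with $\ph>-\ep$ and $\sum_{e\ni v}\ph(e)=2\pi$ everywhere, that is not a spiral. All its links (Section \ref{p1}) are simple hexagons.

\textup{(2)} There are a PL metric $l_a$ and a spherical metric conformal to it, with all angle sums $2\pi$, whose developing map is not a spiral.
\end{theorem}

Thus Theorem \ref{main} does not include the non-Delaunay part of \cite{HZ}, and the natural statement containing both theorems is false. The reference triangle in (2) is obtuse; we do not know whether such a spherical metric exists for $a=(1,1,1)$.

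Theorems \ref{main}, \ref{local} and \ref{sharp} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. Section \ref{s5} derives the Euclidean, spherical and hyperbolic consequences.

\section{Proof of Theorem \ref{main}}\label{s2}
Unless stated otherwise, constants $C$ depend only on $a$, and $\{i,j,k\}=\{1,2,3\}$.

\subsection{Outline of the proof}
We turn $\ph$ into a piecewise affine map from the plane to the triangle $P$. This map is quasiregular in an averaged sense, so Liouville's theorem holds for it.

An \emph{edge function of weight $s$} is a map $\xi:E\to\R$ whose six values at each vertex add up to $2s$. The edges at a vertex $v$ point, in counterclockwise order, along $e_1,-e_3,e_2,-e_1,e_3,-e_2$. Put $\xi_k^\pm=\xi([v,v\pm e_k])$ and
\begin{equation}\label{mp}
m_k=\tfrac12(\xi_k^++\xi_k^-),\qquad p_k=\xi_k^-+\xi_i^++\xi_j^+-s=s-\xi_k^+-\xi_i^--\xi_j^-.
\end{equation}
Then $m_1+m_2+m_3=s$ and $\xi_k^\pm=m_k\pm\frac12(p_i+p_j)$.

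Shrink every face by the factor $1/2$ about its centroid. We call the vertices of the shrunken faces \emph{corners}; each belongs to a vertex $v$ and a face $f\ni v$. The plane is now tiled by \emph{cells} of diameter less than $1$: a triangle for each face, a regular hexagon for each vertex and a rectangle for each edge. A rectangle has four neighbors, two triangles and two hexagons.

Suppose the two edges of $f$ at $v$ have types $i,j$. Let $c_i,c_j$ be the values of $\xi$ on them, and let $c_k=s-c_i-c_j$. Define
\[
\Phi_\xi=c_2+\omega c_3\ \text{ at the corner }(v,f),\qquad \Phi_\xi=m_2+\omega m_3\ \text{ at }v.
\]
Cut each hexagon into six triangles from its center, and cut each rectangle along a diagonal, in a translation invariant way. Extend $\Phi_\xi$ affinely to all the triangles. The construction is linear in $\xi$ and commutes with lattice translations. We identify $P$ with the equilateral triangle $0,\pi,\pi\omega$ by $c\mapsto c_2+\omega c_3$.

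\begin{definition}
Let $\Psi$ be a Lipschitz map from a disk $B$ to $\C$, with Jacobian determinant $J$. For a cell $Q\subset B$, let $G(Q)$ be the essential supremum on $Q$ of the operator norm $|D\Psi|$. We call $\Psi$ \emph{$(K,h)$-regular} if
\begin{enumerate}
\item[(R1)] $G(Q)^2\le K\int_QJ+h^2$ for every triangular or hexagonal cell $Q\subset B$;
\item[(R2)] on every rectangle $Q$ whose neighbors $Q'$ lie in $B$, we have $J=0$ and $G(Q)\le K\max G(Q')$.
\end{enumerate}
\end{definition}

The key geometric fact is the following.

\begin{lemma}\label{key}
Let $z$ be Delaunay and conformal to $l_a$. Then $\Phi=\Phi_\ph$ takes values in $P$, has $J\ge0$, and is $(K,0)$-regular with $K=K(a)$. Under the hypothesis of Theorem \ref{local}, this holds on $B(0,R-2)$.
\end{lemma}

The analytic ingredient is a H\"older estimate.

\begin{proposition}\label{holder}
There are $\beta\in(0,1)$ and $C$, depending only on $K$, with the following property. If $\Psi$ is $(K,h)$-regular on $B(x_0,R)$, $R\ge1$, and $|D\Psi|\le H$ and $|\im\Psi|\le H$ there, then
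\[
|\Psi(x)-\Psi(x_0)|\le C(H+hR)\Big(\frac{|x-x_0|}{R}\Big)^\beta\qquad\text{for }x\in B(x_0,R/4).
\]
\end{proposition}

These are proved in Sections \ref{p1} and \ref{p2}.

\begin{proof}[Proof of Theorem \ref{main}]
Since $0\le\ph\le\pi$, both $\Phi$ and $D\Phi$ are bounded. Letting $R\to\infty$ in Proposition \ref{holder} shows that $\Phi$ is constant. The value of $\Phi$ at a corner determines $\ph$ on its two edges, so $\ph$, and hence $X$, is constant on each type.

Cross-ratios determine a map up to a M\"obius transformation. So for each $t\in V$ there is a unique M\"obius map $M_t$ with $z(v+t)=M_tz(v)$ for all $v$, and $t\mapsto M_t$ is a homomorphism. An abelian subgroup of $\mathrm{PSL}_2(\C)$ is a Klein four-group, or is conjugate to a group of translations or of maps $w\mapsto\lambda w$. In the first case $z(v+e_k)=z(v-e_k)$ for all $k$. But the link of $v$, described below, is centrally symmetric, so its six vertices would all equal its center, which is absurd. In the other two cases $z$ is a spiral.

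Conversely, a point of $P$ defines an edge function of weight $\pi$ with $p=0$ at every vertex. By Lemma \ref{close} below, it comes from a map $z$, unique up to M\"obius transformations.
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{p1}
Let $z$ be conformal to $l_a$, and normalize $z_v=0$. The \emph{link} of $v$ is the closed hexagon with vertices $\hat w=1/\overline{z_w}$, where $w$ runs over the neighbors of $v$. A direct computation gives
\[
\frac{\hat w^+-\hat w}{\hat w-\hat w^-}=\frac1{\overline{X(vw)}}=\frac{l_a(ww^+)^2}{l_a(ww^-)^2}\,e^{\ii\ph(vw)}.
\]
So the link turns by $\ph(vw)$ at $\hat w$. Up to a common factor, its side $\hat w\hat w^+$ has length $a_k^2$, where $k$ is the type of $ww^+$. The closing of the link is the usual equation for cross-ratios \cite[Section 2]{Bu}. We need it in a particular form.

\begin{lemma}\label{close}
Let $\ph$ be an edge function of weight $\pi$ on $T$, or on a triangulated subdisk. It is the argument of the cross-ratio of a map conformal to $l_a$ if and only if, at every interior vertex,
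\begin{equation}\label{cl1}
\tau_3=\tau_2e^{\ii m_1}+\tau_1e^{-\ii m_2},\qquad\text{where }\tau_k=a_k^2\sin(p_k/2).
\end{equation}
The map is then unique up to M\"obius transformations. Unless all $\sin m_k$ vanish, \eqref{cl1} is equivalent to
\begin{equation}\label{cl2}
a_k^2\sin(p_k/2)=\lambda\sin m_k\quad(k=1,2,3)\qquad\text{for some }\lambda\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Consider the polygonal path with the prescribed sides and turns. Start with the side preceding the turn $\ph_1^+$. The first three sides have lengths $a_3^2,a_2^2,a_1^2$ and directions $0$, $\ph_1^+$, $\ph_1^++\ph_3^-$. By \eqref{mp}, the other three are obtained from these by rotating through $\pi+p_3$, $\pi-p_2$ and $\pi+p_1$. The sum of the six sides is therefore
\[
a_3^2(1-e^{\ii p_3})+a_2^2e^{\ii\ph_1^+}(1-e^{-\ii p_2})+a_1^2e^{\ii(\ph_1^++\ph_3^-)}(1-e^{\ii p_1}).
\]
Since $\ph_1^+-p_2/2=m_1+p_3/2$ and $\ph_1^++\ph_3^-+p_1/2=\pi-m_2+p_3/2$, this equals
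\[
-2\ii e^{\ii p_3/2}\big(\tau_3-\tau_2e^{\ii m_1}-\tau_1e^{-\ii m_2}\big).
\]
So the path closes exactly when \eqref{cl1} holds, which proves necessity.

For the converse, choose three distinct values of $z$ on one face. The prescribed cross-ratios extend $z$ uniquely across each edge. After a circuit around a vertex we recover the initial values, because the path closes and has total turning $2\pi$. The domain is simply connected, so $z$ is well defined.

Finally, if some $\sin m_k\neq0$, then \eqref{cl1} is a real linear system of rank two in $(\tau_1,\tau_2,\tau_3)$, and $(\sin m_1,\sin m_2,\sin m_3)$ solves it.
\end{proof}

Next we compute $D\Phi_\xi$. Put $\sigma(p)=p_1p_2+p_2p_3+p_3p_1$.

\begin{lemma}\label{jac}
Let $\xi$ be an edge function of weight $s$. The following hold for $\Phi_\xi$, with absolute constants.
\begin{enumerate}
\item[(1)] On the cell of a face $f$ it is complex affine, and $J=|D\Phi_\xi|^2=4\big(\sum_{e\subset f}\xi(e)-s\big)^2$.
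\item[(2)] On the cell $Q$ of a vertex, $G(Q)\le C|p|$ and $\int_QJ=\frac{\sqrt3}2\sigma(p)$. On each of the six sectors, $J$ is a positive multiple of some $p_k(p_i+p_j)$.
\item[(3)] Condition \textup{(R2)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Delta=\sum_{e\subset f}\xi(e)-s$. In every face, the corners opposite the edges of types $1,2,3$ are in counterclockwise order. Up to a common additive constant, $\Phi_\xi$ takes the values $0,-\Delta,-\Delta\omega$ at them. The cell is equilateral with side $1/2$, and the claim follows.

(2) Start at the corner between $e_1$ and $-e_3$ and go counterclockwise. By \eqref{mp}, the increments of $\Phi_\xi$ along the six sides are
\[
p_3,\quad p_2\omega,\quad p_1\omega^2,\quad -p_3,\quad -p_2\omega,\quad -p_1\omega^2.
\]
The image of the boundary is symmetric about $\Phi_\xi(v)$. So the images of the sectors have signed areas $\frac{\sqrt3}8p_k(p_i+p_j)$, each value of $k$ occurring twice.

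(3) If $e$ has type $k$, then $c_k=\xi(e)$ at all four corners of its rectangle. The rectangle is thus mapped into a line, and $J=0$. On each half of it, $D\Phi_\xi$ is determined by the increments along two sides, and these sides belong to neighboring cells.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
At each vertex, $m\in P$ and $|p_k|\le\pi$. We claim that the $p_k$ are all nonnegative or all nonpositive, and that
\begin{equation}\label{ell}
|p|^2\le C\sigma(p).
\end{equation}
If $m$ is a vertex of $P$, then $\ph_k^+=\ph_k^-$ for all $k$, because $0\le\ph\le\pi$. So $p=0$. Otherwise \eqref{cl2} holds. Since $\sin m_k\ge0$, the $p_k$ have the sign of $\lambda$. We have $\sin m_k=\sin(m_i+m_j)\le\sin m_i+\sin m_j$ and $|p_k|/\pi\le|\sin(p_k/2)|\le|p_k|/2$. Hence $|p_k|\le C(|p_i|+|p_j|)$. If $|p_k|$ is the largest of the three, then $\sigma(p)\ge|p_k|(|p_i|+|p_j|)\ge p_k^2/C$. This proves the claim.

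Lemma \ref{jac} now gives $J\ge0$ and regularity with $h=0$. At the corner between $e_i$ and $-e_j$, we have $c_i,c_j\ge0$, and \eqref{mp} gives $c_k=\ph_k^+-p_j=\ph_k^-+p_i$. As $p_i$ and $p_j$ have the same sign, $c_k\ge0$. So all corners and vertices are mapped into $P$, and $P$ is convex. The argument is local, so it also gives the last assertion.
\end{proof}

\begin{remark}
The common sign of the $p_k$ is a form of Cauchy's lemma on sign changes for convex polygons. The signed area of $\Phi$ can be viewed as Cauchy's index count for $\ph-c$, integrated over the constants $c\in P$.
\end{remark}

\subsection{Proof of Proposition \ref{holder}}\label{p2}
We use the hole-filling method of Widman \cite{Wi}. Constants here depend only on $K$. For $R\le100$ the claim follows from $|D\Psi|\le H$, so let $R>100$. Regard $G$ as a function that is constant on each cell. Fix $y\in B(x_0,R/2)$ and put $\E(r)=\int_{B(y,r)}G^2$.

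Let $6\le r\le R/16$. Let $\eta$ equal $1$ on $B(y,r)$, vanish outside $B(y,2r)$, and be affine in $|x-y|$ in between. Put $A=B(y,2r+3)\setminus B(y,r-3)$. For a cell $Q$, put $\eta_Q=\min_Q\eta$, and let $\delta_Q=2/r$ if $Q\subset A$ and $\delta_Q=0$ otherwise. Then $|\eta-\eta_Q|\le\delta_Q$ on $Q$ and on its neighbors.

If $Q$ is a triangle or a hexagon, then (R1) and $|J|\le G^2$ give
\begin{align*}
K\int_Q\eta^2J&\ge\eta_Q^2\big(G(Q)^2-h^2\big)-K(2\eta_Q\delta_Q+\delta_Q^2)G(Q)^2\\
&\ge\tfrac12\eta_Q^2G(Q)^2-C\delta_Q^2G(Q)^2-\eta_Q^2h^2.
\end{align*}
If $Q$ is a rectangle, then (R2) gives $\int_Q\eta^2J=0$ and $\int_Q\eta^2G^2\le C\sum_{Q'}(\eta_{Q'}+\delta_{Q'})^2G(Q')^2$. Summing over the cells,
\[
\int\eta^2G^2\le C\int\eta^2J+\frac C{r^2}\int_AG^2+Ch^2r^2.
\]
For any real $b$, Stokes' formula gives $|\int\eta^2J|\le2\int\eta|\nabla\eta|\,|\im\Psi-b|\,G$. By Young's inequality,
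\begin{equation}\label{cacc}
\E(r)\le\frac C{r^2}\int_A\big(|\im\Psi-b|^2+G^2\big)+Ch^2r^2.
\end{equation}

Taking $b=0$ gives $\E(R/16)\le C(H+hR)^2$. Now take for $b$ the mean of $\im\Psi$ on $A$. The Poincar\'e inequality on $A$ gives $\E(r/2)\le C\big(\E(4r)-\E(r/2)\big)+Ch^2r^2$, that is,
\[
\E(r/2)\le\vartheta\,\E(4r)+Ch^2r^2,\qquad \vartheta=\vartheta(K)<1.
\]
Choose $\beta\in(0,1)$ with $\vartheta<8^{-2\beta}$. Iteration yields
\begin{equation}\label{morrey}
\E(r)\le C(H+hR)^2(r/R)^{2\beta}
\end{equation}
for $3\le r\le R/16$. For $r<3$ we have $\E(r)\le Cr^2\E(4)$, because $G$ is constant on cells. So \eqref{morrey} holds for all $r\le R/16$ and all $y\in B(x_0,R/2)$.

Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mo} states that a bound $\int_{B(y,r)}|D\Psi|^2\le\Lambda^2r^{2\beta}$ on all such disks implies $|\Psi(x)-\Psi(x')|\le C\Lambda|x-x'|^\beta$ on $B(x_0,R/4)$. This finishes the proof. \qed

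\section{Proof of Theorem \ref{local}}\label{s3}
Proposition \ref{holder} gives only the rate $R^{-\beta}$. To improve it we compare $\ph$ with a translate, as is done for $u$ in \cite{WGS,DGM,HZ}. The difficulty is that \eqref{cl2} degenerates at the vertices of $P$; we deal with this by taking a logarithm.

\medskip\noindent\emph{Step 1: choice of a base point.} We follow the selection in Zalcman's lemma \cite{Za}. We may assume $R\ge40$. Let $|e|$ be the modulus of the midpoint of $e$, and let $g(e)=\max_t|\ph(e+t)-\ph(e)|$. Let $e_0$ maximize $g(e)(R-10-|e|)$ over the edges with $|e|<R-10$, and let $L$ be the maximum. It suffices to bound $L$ in terms of $a$, so suppose that $L$ is large.

Put $g=g(e_0)$ and $R_1=L/(4g)\ge L/(4\pi)$, and let $x_0$ be a corner of the rectangle of $e_0$. By maximality, $g(e)\le2g$ for all edges meeting $B(x_0,R_1+10)$. The numbers $p_k$ and
\[
\sum_{e\subset f}\ph(e)-\pi=\sum_{e\subset f}\ph(e)-\sum_km_k(v)\qquad(v\in f)
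\]
are linear combinations of differences of $\ph$ on nearby parallel edges. So Lemma \ref{jac} gives $|p|\le Cg$ and $|D\Phi|\le Cg$ on $B(x_0,R_1+2)$.

Choose $t$ with $|\ph(e_0+t)-\ph(e_0)|=g$, and let $\xi=\ph(\cdot+t)-\ph$. This edge function has weight $0$, and $\Phi_\xi(x)=\Phi(x+t)-\Phi(x)$. When $c_1+c_2+c_3=0$ we have $|c_2+\omega c_3|^2=|c|^2/2$. Hence
\begin{equation}\label{big}
|\Phi_\xi(x_0)|\ge g/2.
\end{equation}

\medskip\noindent\emph{Step 2: a Harnack inequality at the vertices of $P$.} Let $q$ be a vertex of $P$ nearest to $\Phi(x_0)$, and put $\rho=|\Phi(x_0)-q|$. Let $q'$ be the point outside $P$, on the bisector at $q$, with $|q'-q|=g$. On $B(x_0,R_1)$ define
\[
\Psi=\log\frac{\Phi-q'}{q-q'}.
\]
Since $\Phi$ takes values in $P$, we have $|\im\Psi|\le\pi/6$ and $|\Phi-q'|\ge g$. Thus $|D\Psi|=|D\Phi|/|\Phi-q'|\le C$. In particular, $|\Phi-q'|$ varies by a bounded factor on any cell together with its neighbors. Also $J_\Psi=J_\Phi/|\Phi-q'|^2$ and $J_\Phi\ge0$. It follows from Lemma \ref{key} that $\Psi$ is $(C,0)$-regular. Applying Proposition \ref{holder} and exponentiating, we get
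\begin{equation}\label{harnack}
|\Phi(x)-\Phi(x_0)|\le C(\rho+g)\big(|x-x_0|/R_1\big)^\beta\qquad\text{on }B(x_0,R_1/4).
\end{equation}

Take $x=x_0+t$ and use \eqref{big}. This shows that $r:=\rho/g$ is large when $L$ is large. On the other hand, $r/R_1=4\rho/L\le4\pi/L$. So \eqref{harnack} gives
\begin{equation}\label{small}
|\Phi(x)-\Phi(x_0)|\le C\rho L^{-\beta}\qquad\text{on }B(x_0,2r).
\end{equation}
In particular, on this disk $\Phi$ stays at distance at least $\rho/2$ from the vertices of $P$.

\medskip\noindent\emph{Step 3: the equation for the difference.} For a vertex $v\in B(x_0,2r)$, put $N(v)=(a_k^{-2}\sin m_k(v))_k$ and $n(v)=N(v)/|N(v)|$. If $m_k$ is the largest entry of $m$, then $\sin m_i+\sin m_j\ge\frac2\pi(m_i+m_j)$. So $|N(v)|\ge\rho/C$ by Step 2, and therefore $|n(v+t)-n(v)|\le Cg/\rho$ for $v\in B(x_0,r)$. The argument for \eqref{ell} gives $\sigma(n(v))\ge1/C$.

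By \eqref{cl2} and $2\sin(p_k/2)=p_k+O(g^3)$, we have $p(v)=\mu(v)n(v)+O(g^3)$ with $|\mu(v)|\le Cg$. The vector $p$ of the edge function $\xi$ at $v\in B(x_0,r)$ is thus
\[
p^\xi=p(v+t)-p(v)=\big(\mu(v+t)-\mu(v)\big)\,n(v)+O(g^2/\rho).
\]
Hence $|p^\xi|^2\le C\sigma(p^\xi)+C(g^2/\rho)^2$. By Lemma \ref{jac}, $\Phi_\xi$ is $(C,h)$-regular on $B(x_0,r)$, where $h=Cg^2/\rho=Cg/r$. Moreover $|\Phi_\xi|+|D\Phi_\xi|\le Cg$ there.

Proposition \ref{holder} now provides $\delta=\delta(a)\in(0,1/4)$ such that $|\Phi_\xi-\Phi_\xi(x_0)|\le g/4$ on $B(x_0,\delta r)$. Put $\nu=\lfloor\delta r\rfloor$, so that $\nu\ge\delta r/2$ for large $L$. By \eqref{big},
\[
|\Phi(x_0+\nu t)-\Phi(x_0)|=\Big|\sum_{j=0}^{\nu-1}\Phi_\xi(x_0+jt)\Big|\ge\frac{\nu g}4\ge\frac{\delta\rho}8.
\]
Comparison with \eqref{small} gives $L\le C$. This proves the estimate.

\medskip\noindent\emph{Step 4: optimality.} We use the discrete Airy functions of \cite{Bu}, which go back to \cite{BH} for circle packings. Take a lattice hexagon that contains the stars of the vertices in $B(0,R)$ and lies in $\{x:|\im(x\bar e_k)|\le R+2\text{ for all }k\}$. On it, set
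\[
\ph([v,v+e_k])=\frac\pi3+\frac{\im(v\bar e_k)}{2R}\in(0,\pi).
\]
This function is constant along lattice lines, so $p=0$. It has weight $\pi$ because $e_1+e_2+e_3=0$. By Lemma \ref{close} it comes from a Delaunay map conformal to $l_a$. Its values on adjacent parallel lines differ by $\sqrt3/(4R)$. \qed

\section{Proof of Theorem \ref{sharp}}\label{s4}
Both examples join two spirals along a lattice line or a strip. The cross-ratios of a spiral are translation invariant.

\subsection{Slightly non-Delaunay maps}
Let $a=(1,1,1)$, let $0<\theta<\min(\ep,\pi/3)$, and put $m=(2\theta,\pi-\theta,-\theta)$. The link with these values of $m$ and with $p=0$ has vertices
\[
0,\quad e^{-\ii\theta},\quad 2\cos\theta,\quad 2\cos\theta+1,\quad 1+e^{\ii\theta},\quad 1.
\]
It is simple, because $2\cos\theta>1$.

For small $\lambda>0$, define small $p_k$ by $\sin(p_k/2)=\lambda\sin m_k$, and put $\ph_k^\pm=m_k\pm\frac12(p_i+p_j)$. Since $\sin m_2=-\sin m_3$, we have $p_2+p_3=0$, so $\ph_1^+=\ph_1^-=2\theta$. Also $\ph_3^+-\ph_3^-=p_1+p_2>0$. Define $\ph$ on $E$ as follows.
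\begin{itemize}
\item On the real axis, $\ph=2\theta$.
\item Above the axis, $\ph$ equals $\pi-\ph_2^+-\ph_3^-$, $\ph_2^+$, $\ph_3^-$ on types $1,2,3$.
\item Below the axis, $\ph$ equals $\pi-\ph_2^--\ph_3^+$, $\ph_2^-$, $\ph_3^+$ on types $1,2,3$.
\end{itemize}
The weight is $\pi$. Equation \eqref{cl2} holds on the axis by construction, and $p=0$ at all other vertices. So Lemma \ref{close} gives a map conformal to $l_a$. It is not a spiral, as $\ph_3^+\neq\ph_3^-$. For small $\lambda$ we have $-\ep<\ph<\pi$, and every link is close to the simple hexagon above, hence simple. This proves (1).

\subsection{A spherical metric}
Let $(a_1^2,a_2^2,a_3^2)=(1,3,3+\sqrt3)$; the $a_k$ satisfy the strict triangle inequalities. Define an increasing sequence $(h_n)_{n\in\mathbb Z}$ and angles $\gamma_n$ by $h_1=-h_0$, $\gamma_0=0$ and
\[
\big(2\cosh(h_{n+1}-h_n),\ \gamma_{n+1}-\gamma_n\big)=
\begin{cases}(3+\sqrt3,\ \pi/2),&n\ne0,\\ (3,\ 5\pi/6),&n=0.\end{cases}
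\]
Put $s_n=\sinh h_n$. Send the vertex $j+n\omega$ to the point
\[
\frac{(\cos\chi,\ \sin\chi,\ s_n)}{\cosh h_n}\in\mathbb S^2,\qquad \chi=\frac{j\pi}3+\gamma_n.
\]
The spherical distance $l$ between two such points satisfies
\[
\sin^2\frac l2=\frac{2\cosh(h-h')-2\cos(\chi-\chi')}{4\cosh h\cosh h'}.
\]
On every edge of type $k$ the numerator equals $a_k^2$, both for $n\ne0$ and for $n=0$. So $\sin(l/2)=u*l_a$ with $e^{2u}=1/(2\cosh h_n)$.

Put $\psi_n=\gamma_{n+1}-\gamma_n-\pi/6$. Consider the two kinds of faces between rows $n$ and $n+1$. The determinants of their vertices, taken in counterclockwise order, are positive multiples of
\begin{equation}\label{det}
s_{n+1}\cos\tfrac\pi6-s_n\cos\psi_n\qquad\text{and}\qquad s_{n+1}\cos\psi_n-s_n\cos\tfrac\pi6.
\end{equation}
For $n=0$ we have $\cos\psi_0=-1/2$ and $s_1=-s_0>0$, so both are positive. For $n\ge1$ we have $\cos\psi_n=1/2$ and $s_{n+1}>e^{h_{n+1}-h_n}s_n>3s_n>0$, so again both are positive. The case $n\le-1$ is symmetric. Hence all faces are nondegenerate and positively oriented, and all angle sums are multiples of $2\pi$.

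Now move each $\psi_n$ monotonically to $\pi/6$, keeping the $h_n$ fixed. The quantities \eqref{det} are affine in $\cos\psi_n$ and positive at both ends, so they stay positive. The angle sums therefore do not change. At the end, the faces are halves of the geodesic quadrilaterals of a grid between six meridians, where the angle sums are $2\pi$.

In a stereographic coordinate, the developing map is $z(j+n\omega)=e^{h_n+\ii\chi}$. If it were a spiral, a single M\"obius map would send $z(v)$ to $z(v+\omega)$ for all $v$. By row $1$ this map would be multiplication by $\ii e^{h_2-h_1}$, which fails on row $0$. This proves (2). \qed

\section{Viewpoints from Euclidean, spherical and hyperbolic geometry}\label{s5}

\subsection{Euclidean metrics}\label{euc}
We show how Theorem \ref{main} recovers Theorem \ref{DGM}. Let $u*l_a$ be a flat Delaunay generalized PL metric with at least one nondegenerate face, and let $z:V\to\C$ be its developing map. We claim that $u$ is affine. (When $l_a$ is a PL metric, this is also a case of \cite{HZ}.) If $u$ is affine and not constant, some lattice ray has finite length. So the claim implies Theorem \ref{DGM}.

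We have $\ph=\pi-\alpha$, and the sum of $\alpha$ over the edges at a vertex is $6\pi-2\pi$. So Theorem \ref{main} applies. Let $c\in P$ be the values of $\ph$, and let $\Gamma=\{M_t\}$. If $c_k=\pi$ for some $k$, every face would have a zero angle. Hence all $c_k<\pi$, and at most one $c_k$ vanishes.

For a face $f$, let $D_f\subset\hat\C$ be the open disk to the left of the oriented circle through its vertices. The set $U=z(V)\cup\bigcup_fD_f$ is $\Gamma$-invariant and omits $\infty$. In the link of $v$, the six disks at $v$ become the outer half-planes of a convex hexagon. So $U$ is open.

The set $U$ also contains every $\partial D_f$. Indeed, let $f'$ be the face adjacent to $f$ across $e$. If $\ph(e)>0$, the link shows that the open arc of $\partial D_f$ subtended by $e$ lies in $D_{f'}$. If $\ph(e)=0$, then $D_{f'}=D_f$, and the third vertex of $f'$ splits this arc into two arcs of the first kind. Thus $U=\Gamma Y$, where $Y\subset U$ is the union of two closed disks.

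Choose a coordinate $w$ in which $\Gamma$ acts on $\Omega=\C$ by translations, or on $\Omega=\C\setminus\{0\}$ by multiplications. It preserves the metric $|dw|$ or $|dw/w|$ respectively, and this metric dominates a multiple of the spherical one. As $Y$ is compact, $U$ contains an $\ep$-neighborhood of $Y\cap\Omega$ in this metric. By invariance it contains the $\ep$-neighborhood of $U\cap\Omega$, so $U\supset\Omega$. The omitted point $\infty$ is therefore fixed by $\Gamma$. Each $M_t$ is then a similarity, so $u(\cdot+t)-u$ is constant, and $u$ is affine.

\subsection{Spherical metrics}
\begin{proof}[Proof of Corollary \ref{sph}]
Let $z$ be the developing map in a stereographic coordinate. Since
\[
\sin\frac{l(vw)}2=\frac{|z_v-z_w|}{\sqrt{(1+|z_v|^2)(1+|z_w|^2)}},
\]
the map $z$ is conformal to $l_a$. Rotate the sphere so that $z_v=0$, and let $\theta_v,\theta_w,\theta_{w^+}$ be the angles of the face $vww^+$. Two of its sides are now straight, and the third makes equal angles with its chord. So the Euclidean triangle $0,z_w,z_{w^+}$ has angle $(\pi+\theta_{w^+}-\theta_v-\theta_w)/2$ at $z_{w^+}$. Let $\theta'$ denote the angles of the other face at $vw$. We get
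\[
\ph(vw)=\tfrac12(\theta_v+\theta_w-\theta_{w^+})+\tfrac12(\theta'_v+\theta'_w-\theta'_{w^-}).
\]
Each bracket is less than $\pi$, and the sum is nonnegative by the Delaunay condition. Summing over the edges at $v$ gives the angle sum at $v$, which is $2\pi$. So $z$ is Delaunay, and Theorem \ref{main} applies.
\end{proof}

\subsection{Locally convex ideal polyhedral surfaces}
Following \cite{BPS}, glue ideal triangles in the pattern of $T$, with shear coordinates the logarithms of the length cross-ratios of $l_a$. The result is a complete hyperbolic surface $S_a$ with cusps $V$. A map $z$ conformal to $l_a$ spans an ideal triangle in $\mathbb H^3$ over each face. This gives a \emph{realization} of $S_a$, that is, a map $S_a\to\mathbb H^3$ which is a totally geodesic isometric embedding on every face. Every realization arises in this way.

The exterior dihedral angles of the realization are the numbers $\ph(e)$, and the horospherical section of the cusp $v$ is its link. So $z$ is Delaunay exactly when all these sections are positively oriented convex polygons, possibly collapsed to segments. We then call the realization \emph{locally convex}. Theorem \ref{main} takes the following form.

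\begin{theorem}
A locally convex realization of $S_a$ is equivariant with respect to the lattice translations and an abelian group of isometries of $\mathbb H^3$, which fixes a point at infinity. Up to congruence it is determined by three dihedral angles, and every triple in $P$ occurs.
\end{theorem}

The rigidity theorems in \cite[Section 3]{DGM} and \cite{LLR} concern boundaries of convex sets, whereas here the surface may intersect itself. By Theorem \ref{sharp}(1), the conclusion fails if reflex edges are allowed, however slightly reflex, even when all cusp sections are simple polygons.

\end{document}
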